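\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\C{{\mathcal C}}
\def\MD{{\mathcal D}}
\def\MH{{\mathcal H}}
\def\MI{{\mathcal I}}
\def\ML{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\MN{{\mathcal N}}
\def\MT{{\mathcal T}}
\def\MV{{\mathcal V}}
\def\MW{{\mathcal W}}
\def\ind{{\mathbf 1}}
\def\sm{\setminus}
\newcommand{\bG}{\overline G}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}

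\title[A Sharp Criterion for Stationarity]{A sharp criterion for the
characterization of stationary distributions of reflected diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J60, 60H10; Secondary: 60J65, 35Q84}
\keywords{Reflected diffusions, stationary distribution, submartingale
problem, superposition principle, extended Skorokhod problem}

\begin{document}

\begin{abstract}
Let $\ML$ be the generator of a diffusion that is obliquely reflected in an
open set $G\subset\R^J$. Its stationary distributions satisfy
\[ \int_{\bG}\ML f\,d\pi\le 0 \]
for all test functions $f$ of the associated submartingale problem. Kang and
Ramanan proved the converse for continuous coefficients under additional
assumptions on the boundary. We show that, for arbitrary $G$ and measurable,
possibly degenerate coefficients, the converse is governed by one set
$\MN\subset\partial G$ that does not depend on the coefficients. It holds if
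the diffusion avoids the closure of $\MN$, and it fails if the diffusion is
uniformly ergodic and hits $\MN$. We give a geometric criterion for $\MN$ to
be empty that requires no smoothness of $\partial G$. The results extend to
the forward equation and, in the form of a superposition principle, to
problems that are not well posed. As a corollary, we characterize the
stationary distributions of reflected diffusions in polyhedra for which the
completely-$\mathcal S$ condition fails on entire edges.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of Main Results}

This paper asks when an integral inequality is enough to identify the
stationary distributions of a reflected diffusion. The data are an open set
$G\subset\R^J$, cones $d(x)$ of reflection directions at the points of
$\partial G$, an exceptional set $\MV\subset\partial G$, and the operator
\[
\ML f=\sum_{i=1}^J b_i\,\partial_if
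+\frac12\sum_{i,j=1}^J a_{ij}\,\partial_i\partial_jf,
\qquad a=\sigma\sigma^T .
\]
The diffusion is specified by a submartingale problem. Its class $\MH$ of
test functions consists of functions that are constant near each point of
$\MV$ and have nonnegative derivatives in the directions of reflection. A
stationary distribution $\pi$ satisfies
\begin{equation}\label{ineq}
\int_{\bG}\ML f\,d\pi\le0\qquad\text{for all }f\in\MH .
\end{equation}

Kang and Ramanan \cite[Theorem 1]{KR12} proved the converse for measures with
$\pi(\partial G)=0$ when the problem is well posed, $b$ and $\sigma$ are
continuous, and two further assumptions hold. Their Assumption 1 postulates a
family of test functions with uniform bounds. Their Assumption 2 requires
$\MV$ to be finite. It also requires that, near each point of $\MV$, the
domain lie in a pointed circular cone, the reflection directions lie in the
corresponding half-space, and the noise be nondegenerate along the axis.

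We show that what matters is the set
\[
\MN=\{x\in\bG:\text{ there is }y\in\bG\sm\{x\}\text{ with }
f(x)\le f(y)\text{ for all }f\in\MH\}.
\]
From a point of $\MN$ a process can jump without violating any of the
submartingale inequalities.

Theorem \ref{thm:main} states that \eqref{ineq} characterizes stationarity as
soon as the diffusion avoids $\overline\MN$. Nothing else is assumed about
the geometry. The coefficients need only be measurable and locally integrable
with respect to $\pi$, and $\pi$ may charge $\partial G\sm\MV$. Assumption 1
of \cite{KR12} forces $\MN=\emptyset$, so Theorem \ref{thm:main} contains the
theorem of Kang and Ramanan and shows that their Assumption 2 can be deleted.
Theorem \ref{thm:main} also covers the time-dependent inequality, and it has
a version in which neither existence nor uniqueness of the diffusion is
assumed.

Theorem \ref{thm:geom} makes the condition $\MN=\emptyset$ explicit. Suppose,
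as is usual, that $\MV$ is closed and contains the points at which $d(x)$
contains a line. Then $\MN=\emptyset$ \emph{if and only if} $\MV$ is totally
disconnected and $\partial G$ contains no nonconstant Lipschitz curve $\xi$
with $\xi'\in d(\xi)$.

Theorem \ref{thm:sharp} shows that a hypothesis on $\MN$ is unavoidable: if a
uniformly ergodic reflected diffusion hits $\MN$, then \eqref{ineq} has a
solution that is not stationary. These results leave undecided the case in
which the diffusion hits $\overline\MN$ but not $\MN$. Example
\ref{ex:stairs} shows that the time-dependent statement can fail in that
case.

Finally, Corollary \ref{cor:sder} treats stochastic differential equations
with reflection in polyhedra, with no restriction on the size of the set
where the completely-$\mathcal S$ condition fails.

\subsection{Motivation and Prior Work}

The criterion is due to Echeverr\'{\i}a \cite{Ech} when there is no boundary,
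to Weiss \cite{Wei} in smooth domains, and to Kang and Ramanan in nonsmooth
ones. Our numbered references are to their preprint \cite{KR12}. The journal
version \cite{KR14} also assumes well-posedness and $\pi(\partial G)=0$, but
its other hypotheses are milder. We quote them from memory: $\MV$ is finite,
the coefficients are continuous, $\MH$ separates points, and $\MH$ contains
functions whose oblique derivatives are bounded below by one on bounded parts
of the boundary away from $\MV$. Example \ref{ex:slit} shows that, in a
general domain, these properties cannot replace a condition on $\MN$. In
\cite{KR17} the same authors prove that the submartingale problem is
equivalent to the stochastic differential equation in piecewise $\C^2$
domains, under uniform ellipticity and a completely-$\mathcal S$ condition,
and apply this to stationary distributions in polyhedra. They point out that
the formulation of the problem becomes delicate when $\MV$ has a complicated
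geometry. Corollary \ref{cor:sder} and Proposition \ref{prop:equiv} address
that situation for polyhedra.

Kurtz and Stockbridge \cite{KS} obtained stationary solutions and forward
equations for very general singular martingale problems; see also \cite{CK}
on constrained martingale problems. The starting point in \cite{KS} is an
identity that involves a boundary measure in addition to $\pi$. We assume no
such measure, and the constraining term may have infinite variation. For
diffusions without boundary, superposition principles with rough coefficients
are proved in \cite{Fig,Tre,BRS}. In another direction, Lu and Zhu \cite{LZ}
recently proved uniqueness of \emph{signed} solutions of the basic adjoint
relation for Harrison--Reiman Brownian motions in the orthant, and gave
counterexamples in the completely-$\mathcal S$ class. Signed solutions are
not considered here.

Several ingredients of our proofs are borrowed. The approximation by Markov
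chains and the convexity inequality behind it come from \cite{Ech,Wei,KR12};
we obtain the chains from a theorem of Strassen \cite{Str}. Nested test
functions are used to rule out jumps in \cite[Section 5.3]{KR12}. The use of
known marginals to pass to the limit with measurable coefficients is familiar
from \cite{Fig,Tre}. Our test functions are built from chain-reachable sets,
an idea of Conley; for monotone functions of cone fields see \cite{FS,BS}.

\subsection{Outline of the Paper}

Section \ref{sec:class} sets up the submartingale problem. The results are
stated in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}. The
three theorems are proved in Sections \ref{sec:pf1}, \ref{sec:pf2} and
\ref{sec:pf3}. The Appendix supplies the link with stochastic differential
equations that is needed for the corollary.

\subsection{Notation and Terminology}

We write $B_r(x)$ for the open ball and $\mu(\varphi)$ for
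$\int\varphi\,d\mu$. The space of $\C^2$ functions on $\R^J$ that are
constant outside a compact set is denoted by $\MT$. A function is in
$L^1_{\rm loc}(\mu)$ if it is $\mu$-integrable on compact subsets of $\bG$. A
set is \emph{totally disconnected} if none of its connected subsets has more
than one point; countable sets and Cantor sets are examples. For
$x\in F\subset\R^J$, let $\Tan(F,x)$ be the set of limits of
$(x_k-x)/|x_k-x|$ with $x_k\in F\sm\{x\}$ and $x_k\to x$.

The space $\Omega$ of continuous paths $\omega:[0,\infty)\to\bG$ carries its
natural filtration $\{\MM_t\}$ and shifts $\theta_t$. For $U$ relatively open
in $\bG$, put $\tau_U\doteq\inf\{t\ge0:\omega(t)\notin U\}$. A law $\Q$ on
$\Omega$ \emph{avoids} a set $A$ if
$\Q(\omega(t)\in A\text{ for some }t\ge0)=0$.

\section{A Class of Reflected Diffusions}\label{sec:class}

Throughout, $G$ is a nonempty open subset of $\R^J$ and $\MV$ is a Borel
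subset of $\partial G$. Each $d(x)$ is a closed convex cone with vertex $0$,
$d(x)=\{0\}$ for $x\in G$, and $d(\cdot)$ has a closed graph. The
coefficients $b$ and $\sigma$ are Borel functions on $\bG$, and
$c\doteq|a|+|b|$. Let
\[
\MH\doteq\left\{f\in\MT:\begin{array}{l}
f\text{ is constant near each point of }\MV,\\
\lan v,\nabla f(x)\ran\ge0\text{ for }x\in\partial G,\ v\in d(x)
\end{array}\right\}.
\]
This is the negative of the class called $\MH$ in \cite{KR12}. By the chain
rule,
\begin{equation}\label{comp}
f_1,\dots,f_n\in\MH\ \Longrightarrow\ \psi(f_1,\dots,f_n)\in\MH
\end{equation}
for every $\psi\in\C^2(\R^n)$ that is nondecreasing in each variable.

\begin{defn}[Submartingale Problem]\label{def:smp}
A probability measure $\Q$ on $\Omega$ is a \emph{solution} if
\begin{enumerate}
\item $\int_0^tc(\omega(s))\,ds<\infty$ for all $t$, almost surely;
\item for each $f\in\MH$, the process
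$S^f(t)\doteq f(\omega(t))-\int_0^t\ML f(\omega(s))\,ds$ is a local
submartingale;
\item $\int_0^\infty\ind_\MV(\omega(s))\,ds=0$ almost surely.
\end{enumerate}
The problem is \emph{well posed} if there is exactly one solution $\Q_z$
starting from each $z\in\bG$, and $z\mapsto\Q_z$ is measurable. We then put
$\Q_\nu\doteq\int\Q_z\,\nu(dz)$, and call $\pi$ a \emph{stationary
distribution} if $\omega(t)$ has law $\pi$ under $\Q_\pi$ for all $t$.
\end{defn}

If $c$ is locally bounded, then $\ML f$ is bounded, and this is the problem
studied in \cite{KR12,KR17}, which goes back to \cite{SV71}. The
time-dependent form of \eqref{ineq} is as follows.

\begin{defn}[Forward Inequality]\label{def:fwd}
Let $(\mu_t)_{t\ge0}$ be a weakly right-continuous family of probability
measures on $\bG$, and put $m\doteq\int_0^\infty e^{-t}\mu_t\,dt$. The family
\emph{solves the forward inequality} if $m(\MV)=0$,
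$c\in L^1_{\rm loc}(m)$, and
\begin{equation}\label{fwd}
\mu_t(f)-\mu_s(f)\ge\int_s^t\mu_u(\ML f)\,du,
\qquad f\in\MH,\quad 0\le s\le t .
\end{equation}
\end{defn}

\section{Main Results}\label{sec:main}

Call $x\in\bG$ a \emph{peak point} of a class of functions if, for every
$r>0$, the class contains a function $g:\R^J\to[0,1]$ that equals $1$ near
$x$ and vanishes outside $B_r(x)$. Let $\MN$ be the set of points of $\bG$
that are not peak points of $\MH$. Clearly $\MN\subset\partial G$. For
$x,y\in\bG$, write $x\preceq y$ if $f(x)\le f(y)$ for all $f\in\MH$. The
following lemma shows that $\MN$ is the set described in the Introduction.

\begin{lemma}\label{lem:order}
We have $x\in\MN$ if and only if $x\preceq y$ for some $y\ne x$.
\end{lemma}

\begin{proof}
If $x$ is a peak point, there is clearly no such $y$. Conversely, suppose
there is no such $y$, and fix $r>0$. For each $y$ in the compact set
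$K=\bG\cap\partial B_r(x)$, choose $f_y\in\MH$ with $f_y(x)>f_y(y)$. Choose a
smooth nondecreasing $\psi_y:\R\to[0,1]$ such that $\psi_y(f_y)$ equals $1$
near $x$ and $0$ near $y$. A finite product $g$ of these functions vanishes
near $K$ (take $g=1$ if $K$ is empty), and $g\in\MH$ by \eqref{comp}. For
some $\delta\in(0,r)$, $g$ vanishes near
$\{y\in\bG:r-\delta\le|y-x|\le r\}$. Let $\chi\in\C_c^\infty(B_r(x))$ take
values in $[0,1]$ and equal $1$ on $B_{r-\delta}(x)$. Near each point of
$\bG$, the function $\chi g$ coincides with $g$ or with $0$. Hence
$\chi g\in\MH$, and $x$ is a peak point.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(G,d(\cdot))$, $\MV$, $b$ and $\sigma$ be as in Section \ref{sec:class}.
\begin{enumerate}
\item Suppose the submartingale problem is well posed. Let $\pi$ be a
probability measure on $\bG$ such that $c\in L^1_{\rm loc}(\pi)$ and $\Q_\pi$
avoids $\overline\MN$. Then $\pi$ is a stationary distribution if and only if
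$\pi(\MV)=0$ and \eqref{ineq} holds.
\item Suppose the submartingale problem is well posed. If $(\mu_t)$ solves
the forward inequality and $\Q_{\mu_0}$ avoids $\overline\MN$, then $\mu_t$
is the law of $\omega(t)$ under $\Q_{\mu_0}$ for every $t$.
\item Without assuming well-posedness, suppose that $\MN=\emptyset$ and that
$(\mu_t)$ solves the forward inequality. Suppose also that $G$ is bounded or,
more generally, that there are compactly supported $g_j\in\MH$ with
\begin{equation}\label{lyap}
0\le g_j\le1,\qquad\mu_0(g_j)\to1,\qquad m\big((\ML g_j)^-\big)\to0 .
\end{equation}
Then there is a solution of the submartingale problem under which $\omega(t)$
has law $\mu_t$ for every $t$. If $\mu_t$ does not depend on $t$, the
solution can be taken to be a stationary process.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $x\ne y$ in $\bG$. Assumption 1 of \cite{KR12} provides a finite or
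countable sum of members of $-\MH$ that is zero at $x$ and positive at $y$.
One of the summands shows that $x\not\preceq y$. Thus $\MN=\emptyset$, and
\cite[Theorem 1]{KR12} is a special case of part (1).
\end{remark}

\begin{remark}\label{rem:gen}
The proof of Theorem \ref{thm:main} uses only that $\MH$ is a subset of $\MT$
satisfying \eqref{comp}, that $\MN$ is the complement in $\bG$ of its set of
peak points, and that $\MV$ is a Borel set. The theorem therefore holds for
any such pair in place of $(\MH,\MV)$ in Definitions \ref{def:smp} and
\ref{def:fwd}.
\end{remark}

We turn to the geometry of $\MN$. Put $D(x)\doteq\R^J$ for
$x\in\overline\MV$ and $D(x)\doteq d(x)$ otherwise. Then $D(\cdot)$ has a
closed graph, so
\[ \MW\doteq\{x\in\partial G: D(x)\text{ contains a line}\} \]
is closed. Let $D_\delta(x)$ be the closed convex cone generated by the sets
$D(z)$, $z\in\bG\cap B_\delta(x)$, and let
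$D_+(x)\doteq\bigcap_{\delta>0}D_\delta(x)$. Let $\MH_0$ be the set of
$f\in\MT$ for which there is $\ve>0$ such that
\begin{equation}\label{H0}
\lan v,\nabla f(y)\ran\ge0\qquad
\text{whenever }z\in\partial G,\ v\in D(z),\ |y-z|<\ve .
\end{equation}
This class is contained in $\MH$, and it also satisfies \eqref{comp}.

\begin{defn}
A \emph{sliding curve} is a nonconstant Lipschitz map
$\xi:[0,1]\to\partial G$ with $\xi'(t)\in d(\xi(t))$ for almost every $t$. A
closed set $F\subset\partial G$ is \emph{impassable} if it is totally
disconnected, or if $\Tan(F,x)\cap D_+(x)=\emptyset$ for all $x\in F$.
\end{defn}

We call $(G,d(\cdot))$ \emph{polyhedral} if
$G=\{x:\lan n^i,x\ran>\ell_i,\ i\in\MI\}$ with $\MI$ finite, and $d(x)$ is
generated by fixed vectors $\gamma^i$ with $i$ in
$\MI(x)\doteq\{i:\lan n^i,x\ran=\ell_i\}$.

\begin{theorem}\label{thm:geom}
Let $(G,d(\cdot))$ and $\MV$ be as in Section \ref{sec:class}.
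\begin{enumerate}
\item If $\MN=\emptyset$, then $\MV$ is totally disconnected and there is no
sliding curve.
\item If $\partial G\sm\MW$ contains no sliding curve and $\MW$ is covered by
countably many impassable sets, then every point of $\bG$ is a peak point of
$\MH_0$. In particular $\MN=\emptyset$.
\item Suppose that $\MV$ is closed, and that either $\MW=\MV$ or
$(G,d(\cdot))$ is polyhedral. Then $\MN=\emptyset$ if and only if $\MV$ is
totally disconnected and there is no sliding curve. In that case the
hypotheses of {\rm(2)} hold.
\end{enumerate}
For polyhedral data, the absence of sliding curves is equivalent to
\begin{equation}\label{NS}
x\in\partial G,\quad v\in d(x),\quad
\lan n^i,v\ran=0\text{ for all }i\in\MI(x)\quad\Longrightarrow\quad v=0 .
\end{equation}
\end{theorem}

The next result is a converse to Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sharp}
Suppose that $c$ is locally bounded and the submartingale problem is well
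posed.
\begin{enumerate}
\item If $\nu(\MN)=0$ and $\Q_\nu$ does not avoid $\MN$, then the forward
inequality has a solution with $\mu_0=\nu$ other than the family of marginals
of $\Q_\nu$.
\item Suppose that $\Q_z(\omega(t_0)\in\cdot)\ge\beta$ for some $t_0>0$, some
nonzero measure $\beta$ and all $z\in\bG$. Let $\pi$ be the stationary
distribution, which exists and is unique by Doeblin's theorem. If $\Q_\pi$
does not avoid $\MN$, then \eqref{ineq} is satisfied by a probability measure
$\pi'\ne\pi$ with $\pi'(\MV)=0$. If the time spent on $\partial G$ is zero
under every $\Q_z$, then also $\pi'(\partial G)=0$.
\end{enumerate}
\end{theorem}

For the last result we use the notion of weak solution from \cite{KR17},
which rests on the extended Skorokhod problem of \cite{Ram06}. A \emph{weak
solution} of the stochastic differential equation with reflection (SDER) is a
continuous adapted $\bG$-valued process $Z$, on a filtered space carrying a
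Brownian motion $B$, with the following almost sure properties. The integrals
$\int_0^tc(Z)\,ds$ are finite, $Z$ spends zero time on $\partial G$, and
$Z=X+Y$, where
\begin{gather}
X(t)=Z(0)+\int_0^tb(Z)\,ds+\int_0^t\sigma(Z)\,dB,\notag\\
Y(t)-Y(s)\in\overline{\rm co}\bigcup_{u\in[s,t]}d(Z(u)),\qquad s\le t.
\label{ESP}
\end{gather}
The SDER is \emph{well posed} if, from each starting point, a weak solution
exists and is unique in law, and this law is measurable in the starting
point.

\begin{corollary}\label{cor:sder}
Let $(G,d(\cdot))$ be polyhedral and satisfy \eqref{NS}, and define $\MH_0$
with $\MV=\emptyset$. Suppose the SDER is well posed. Then a probability
measure $\pi$ with $c\in L^1_{\rm loc}(\pi)$ is stationary for the SDER if
and only if $\pi(\partial G)=0$ and $\pi(\ML f)\le0$ for all $f\in\MH_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:geom}, every point of $\bG$ is a peak point of $\MH_0$.
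By Proposition \ref{prop:equiv}, the laws of weak solutions are exactly the
solutions of the submartingale problem for the pair $(\MH_0,\partial G)$. Now
apply Theorem \ref{thm:main}(1) and Remark \ref{rem:gen}.
\end{proof}

\section{Examples}\label{sec:ex}

The first three examples are applications. The last two show what can go
wrong when $\MN$ is not empty.

\begin{example}[Piecewise $\C^1$ domains]
Let $G=\bigcap_{i\in\MI}\{\phi^i>0\}$, where $\MI$ is finite,
$\phi^i\in\C^1(\R^J)$, and $\nabla\phi^i\ne0$ on $\{\phi^i=0\}$. Let $\MV$ be
closed and totally disconnected. Assume the completely-$\mathcal S$ condition
at each $x\in\partial G\sm\MV$: some nonnegative combination $n$ of the
vectors $\nabla\phi^i(x)$ with $\phi^i(x)=0$ satisfies $\lan n,v\ran>0$ for
all $v\in d(x)\sm\{0\}$. Then $\MW=\MV$. Suppose $\xi$ is a sliding curve in
$\partial G\sm\MV$. Each $\phi^i\circ\xi$ is minimal wherever it vanishes, so
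for almost every $t$ the vector $\xi'(t)$ is orthogonal to the vector $n$
attached to $\xi(t)$. Then $\xi'=0$ almost everywhere, which is impossible.
Hence $\MN=\emptyset$. Compared with \cite[Theorem 2]{KR12}, $\MV$ may be
infinite, no condition is imposed at its points, and neither the domain nor
the coefficients need be bounded.
\end{example}

\begin{example}[Rough domains]
Let $G$ be arbitrary, and let $\MV$ be closed and totally disconnected.
Suppose that, for $x\in\partial G\sm\MV$, the cone $d(x)$ contains no line
and no vector $v$ with $-v\in\Tan(\partial G,x)$. If a curve $\xi$ in
$\partial G$ has $\xi'(t)\ne0$ at some $t\in(0,1)$, then $-\xi'(t)/|\xi'(t)|$
belongs to $\Tan(\partial G,\xi(t))$. Hence Theorem \ref{thm:geom}(2) gives
$\MN=\emptyset$. This covers normal reflection in every convex domain. It
covers every continuous field $\gamma$ such that a small circular cone with
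vertex $x$ and axis $-\gamma(x)$ meets $\bG$ only at $x$. With $\MV=\{0\}$ it
covers oblique reflection in all planar wedges, whereas Assumption 2 of
\cite{KR12} fails for nonconvex ones.
\end{example}

\begin{example}[Singular edges]
Let $(G_1,d_1)$ and $(G_2,d_2)$ be two sets of generalized processor sharing
data, as in \cite[Example 4.4]{KR12}. Put $G=G_1\times G_2$ and
$d(x,y)=d_1(x)\times d_2(y)$. Let $b$ and $\sigma$ be constant, with $a$
positive definite. This describes two stations with correlated inputs. The
cone $d(x,y)$ contains a line whenever $x=0$ or $y=0$, so no finite set
contains all points where the completely-$\mathcal S$ condition fails.

By \cite{Ram06}, the extended Skorokhod problem of each factor has a unique
solution for every continuous input, and so the same is true of the product.
A sliding curve would give a second solution for a constant input, so
\eqref{NS} holds. In each factor the sum of the coordinates is a
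one-dimensional reflected Brownian motion, and away from the origin the
factor is a semimartingale \cite{Ram06}. The occupation times formula then
shows that no time is spent on $\partial G$. Thus the SDER is well posed, and
Corollary \ref{cor:sder} applies.
\end{example}

\begin{example}[Separating points is not enough]\label{ex:slit}
Let $G$ be the plane with the slits $[1,2]\times\{0\}$ and
$[-2,-1]\times\{0\}$ removed. Let $d(x)=[0,\infty)e_1$ on the slits,
$\MV=\emptyset$, $\sigma=0$ and $b(x)=(-x_2,x_1)$. After a cutoff outside a
large ball, every smooth function of $x_2$ belongs to $\MH\cap(-\MH)$. Hence
every solution satisfies $\omega_2'=\omega_1$, and its visits to the slits
are isolated. Between visits it follows the flow of $b$. The problem is
therefore well posed, and its solution is the rotation.

Let $\pi$ be the average of the uniform distributions on the upper half of
$\partial B_2(0)$ and on the lower half of $\partial B_1(0)$. Then
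$\pi(\partial G)=0$. For $f\in\MH$, the integral $\pi(\ML f)$ is a positive
multiple of
\[ [f(-2,0)-f(-1,0)]+[f(1,0)-f(2,0)]\le0 . \]
So $\pi$ satisfies \eqref{ineq}, but it is not stationary. Here $\MH$
contains cutoffs of both coordinate functions. It thus separates points and
contains a function with $\lan e_1,\nabla f\ran=1$ on $\partial G$.
\end{example}

\begin{example}[The closure of $\MN$ is needed]\label{ex:stairs}
Enumerate the rationals as $q_1,q_2,\dots$, and put
$\phi(t)=\sum_{q_k\le t}2^{-k}$. Let $G=\{x\in\R^2:x_2<\phi(x_1-)\}$, with
$d(x)=[0,\infty)e_2$ on $\partial G$, $\MV=\emptyset$, $\sigma=0$ and
$b=e_1$. As in the last example, every solution has $\omega_1'=1$. If
$\omega_1(t)$ is a rational number $q$ and $t>0$, continuity gives
$\omega_2(t)\le\phi(q-)<\phi(q)$. Immediately afterwards the path is in $G$,
where it moves horizontally and remains. Such times $t$ accumulate at $0$, so
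the only solution from $z$ is $z+te_1$.

Test functions of product form show that $x\preceq y$ implies $x_1=y_1$ and
$x_2\le y_2$. Hence $z=(0,\phi(0))$ is not in $\MN$, and $\Q_z$ avoids $\MN$.
Nevertheless, $\mu_t=\delta_{(t,\phi(t))}$ solves the forward inequality,
because $\phi$ increases only by jumps and each jump runs upward along
$\partial G$. So $\overline\MN$ cannot be replaced by $\MN$ in Theorem
\ref{thm:main}(2).
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}

Fix a solution $(\mu_t)$ of the forward inequality. We construct Markov
chains whose marginals approximate $\mu_t$, stop them before they come close
to $\MN$, and identify their limit.

We first choose a countable set $\MD=\{f_1,f_2,\dots\}\subset\MH$ with the
following properties.
\begin{enumerate}
\item[(D1)] For each $l\in\N$, every $f\in\MH$ that is constant outside
$B_l(0)$ is a limit, in the $\C^2$ norm, of members of $\MD$ that are
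constant outside $B_l(0)$.
\item[(D2)] For each $\ve>0$ and $x\in\bG\sm\MN$, there is $g\in\MD$ with
values in $[0,1]$ that equals $1$ near $x$ and whose support has diameter at
most $\ve$.
\end{enumerate}
Separability gives (D1), and the Lindel\"of property, applied for rational
$\ve$, gives (D2). For part (3) of the theorem we also put the functions
$g_j$ of \eqref{lyap} into $\MD$. When $G$ is bounded, we take $g_j=1$ near
$\bG$.

\subsection{Construction of Markov Chains}

We use the following theorem of Strassen \cite{Str}; see also
\cite[Section 7.A]{SS}. Let $\alpha,\alpha'$ be probability measures on
$\R^n$ with finite first moments. Suppose $\alpha(\psi)\le\alpha'(\psi)$ for
every convex $\psi:\R^n\to\R$ that is nondecreasing in each variable. Then
there are random vectors $W,W'$ with laws $\alpha,\alpha'$ such that
$\E[W'\mid W]\ge W$ in each coordinate.

It suffices to check the hypothesis for smooth Lipschitz $\psi$. Indeed, a
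general $\psi$ is an increasing limit of maxima of finitely many
nondecreasing affine functions, and these maxima are uniform limits of their
mollifications.

\begin{lemma}\label{lem:chain}
For each $n\ge2$, with $h=1/n$, there is a Markov chain $(X_k)_{k\ge0}$ in
$\bG$, with marginals $\nu_k=\nu_k^n$, such that:
\begin{enumerate}
\item $\nu_0=\mu_0$, and $h\sum_{1\le k\le nT}\nu_k\le e^{2T}m$ for all $T$;
\item $\nu^n_{\lfloor nt\rfloor}(\varphi)\to\mu_t(\varphi)$ as $n\to\infty$
if $\varphi\in\C_b(\bG)$ and $s\mapsto\mu_s(\varphi)$ is continuous at $t$;
\item $f(X_k)-h\sum_{j=1}^k\ML f(X_j)$ is a submartingale for
$f\in\{f_1,\dots,f_n\}$.
\end{enumerate}
If $\mu_t$ does not depend on $t$, the chain is stationary.
\end{lemma}

\begin{proof}
Let $T_0=0$, let $T_1<T_2<\cdots$ be the arrival times of a Poisson process
of rate $n$, and set $\nu_k\doteq\E\mu_{T_k}$. Property (2) holds because
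$T_{\lfloor nt\rfloor}\to t$ in probability. The density $p_k$ of $T_k$
satisfies
\begin{equation}\label{pk}
hp_k(t)=e^{-nt}\frac{(nt)^{k-1}}{(k-1)!}=\P(T_{k-1}\le t<T_k).
\end{equation}
Therefore
\[
\sum_{k\ge1}(1+2h)^{-k}hp_k(t)=(1+2h)^{-1}e^{-2t/(1+2h)}\le e^{-t}.
\]
Since $(1+2h)^k\le e^{2T}$ for $k\le nT$, property (1) follows. In particular
$\ML f\in L^1(\nu_k)$ for $f\in\MT$ and $k\ge1$. Put $s=T_{k-1}$ and $t=T_k$
in \eqref{fwd}, take expectations, and use \eqref{pk}. This gives
\begin{equation}\label{resolv}
\nu_k(f-h\ML f)\ge\nu_{k-1}(f),\qquad f\in\MH,\ k\ge1 .
\end{equation}

Let $F=(f_1,\dots,f_n)$, and let $\psi$ be smooth, Lipschitz, convex and
nondecreasing. Since $a$ is positive semidefinite,
$\ML(\psi\circ F)\ge\lan\nabla\psi(F),\ML F\ran$. Hence
\[
\psi(F-h\ML F)\ge\psi(F)-h\lan\nabla\psi(F),\ML F\ran
\ge\psi\circ F-h\ML(\psi\circ F).
\]
By \eqref{comp} and \eqref{resolv}, we obtain
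$\nu_k(\psi(F-h\ML F))\ge\nu_{k-1}(\psi(F))$. Let $(W,W')$ be Strassen's
coupling of the law of $F$ under $\nu_{k-1}$ and the law of $F-h\ML F$ under
$\nu_k$.

Let $X_0$ have law $\mu_0$. Given $X_{k-1}=x$, draw $w$ from the conditional
law of $W'$ given $W=F(x)$. Then draw $X_k$ from $\nu_k$ conditioned on
$F-h\ML F=w$. By induction $X_k$ has law $\nu_k$, and
\[
\E[(F-h\ML F)(X_k)\mid X_0,\dots,X_{k-1}]\ge F(X_{k-1})
\]
almost surely. This is (3). If $\mu_t$ is constant, we use the same
transition kernel at every step.
\end{proof}

\subsection{Localization and Conditioning}

Call a relatively open set $U\subset\bG$ \emph{admissible} if it is bounded
and $\overline U\cap\MN=\emptyset$. Under the hypotheses of Theorem
\ref{thm:main}(3), we also call $U=\bG$ admissible. For the $n$th chain, put
\[
\kappa\doteq\inf\{k\ge0:X_k\notin U\},\qquad\zeta_n\doteq h\kappa,\qquad
Z^n(t)\doteq X_{\lfloor nt\rfloor\wedge\kappa}.
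\]
The next two propositions are proved in Sections \ref{subs:tight} and
\ref{subs:conv}.

\begin{prop}\label{prop:tight}
If $U$ is admissible, then $\{Z^n\}$ is tight in the Skorokhod space, and its
limit points have continuous paths.
\end{prop}

\begin{prop}\label{prop:conv}
Let $U$ be admissible and let $\P^U$ be a limit point of the laws of $Z^n$.
Under $\P^U$, $\omega(0)$ has law $\mu_0$, the process
$S^f(\cdot\wedge\tau_U)$ is a submartingale for every $f\in\MH$, and
\begin{equation}\label{dom}
\P^U(\omega(t)\in\cdot\,,\ t<\tau_U)\le\mu_t,\qquad t\ge0 .
\end{equation}
\end{prop}

We also need the usual consequences of well-posedness; compare
\cite[Sections 6.1 and 6.2]{SV79}.

\begin{lemma}\label{lem:wp}
Suppose the submartingale problem is well posed. Then $\Q_\nu$ is the only
solution with initial law $\nu$, and $\{\Q_z\}$ is a strong Markov family.
Moreover, if $\P$ has initial law $\nu$ and satisfies the three conditions of
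Definition \ref{def:smp} up to a bounded stopping time $\tau$, then
$\P=\Q_\nu$ on $\MM_\tau$.
\end{lemma}

\begin{proof}
Let $\rho_k=\inf\{t:\int_0^tc(\omega(s))\,ds\ge k\}$. Given condition (1) of
Definition \ref{def:smp}, condition (2) says that each bounded process
$S^f(\cdot\wedge\rho_k)$ is a submartingale. By (D1), this amounts to the
countably many inequalities
\[ \E\big[(S^f(t\wedge\rho_k)-S^f(s\wedge\rho_k))\ind_A\big]\ge0, \]
where $f\in\MD$, $k\in\N$, $s<t$ are rational, and $A$ lies in a countable
algebra generating $\MM_s$. In particular, mixtures of solutions are
solutions.

Take a solution and a bounded stopping time $\tau$. By optional sampling,
each of these inequalities holds for almost every conditional law of
$\theta_\tau\omega$ given $\MM_\tau$, and so do conditions (1) and (3). That
conditional law is therefore $\Q_{\omega(\tau)}$. This is the strong Markov
property, and $\tau=0$ gives uniqueness for each initial law.

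For the last assertion, let $\P'$ be the law of the path that follows $\P$
until $\tau$ and $\Q_{\omega(\tau)}$ afterwards. Write
\[
S^f(t)=S^f(t\wedge\tau)+
\big[S^f(u,\theta_\tau\omega)-S^f(0,\theta_\tau\omega)\big]_{u=(t-\tau)^+}.
\]
Under $\P'$ the first term is a local submartingale by hypothesis. The second
becomes a bounded submartingale when stopped at
$\tau+\rho_k\circ\theta_\tau$. Conditions (1) and (3) hold before and after
$\tau$. So $\P'$ is a solution, and $\P'=\Q_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be admissible. Recall that $c\in L^1_{\rm loc}(m)$ and $m(\MV)=0$,
and that paths are bounded on bounded intervals. Hence \eqref{dom} shows that
$\P^U$ satisfies conditions (1) and (3) of Definition \ref{def:smp} up to
$\tau_U$. Condition (2) holds up to $\tau_U$ by Proposition \ref{prop:conv}.

For part (3), take $U=\bG$. Then $\tau_U=\infty$ and $\P^U$ is a solution.
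Both sides of \eqref{dom} are probability measures, so they are equal. If the
chains are stationary, their continuous limit is stationary too.

For part (2), take $U_l=\{x\in\bG:|x|<l,\ \dist(x,\MN)>1/l\}$, with
$\dist(x,\emptyset)=\infty$. Lemma \ref{lem:wp} and \eqref{dom} give
\[ \Q_{\mu_0}(\omega(t)\in\cdot\,,\ t<\tau_{U_l}\wedge l)\le\mu_t . \]
Since $\Q_{\mu_0}$ avoids $\overline\MN$, we have $\tau_{U_l}\uparrow\infty$
almost surely. So the law of $\omega(t)$ is dominated by $\mu_t$, and hence
equals $\mu_t$.

Sufficiency in part (1) is the case $\mu_t\equiv\pi$ of part (2). Conversely,
let $\pi$ be stationary. Condition (3) of Definition \ref{def:smp} gives
$\pi(\MV)=0$. For $f\in\MH$, the $\Q_\pi$-mean of $\sup_{t\le1}|S^f(t)|$ is
at most $\sup|f|+\pi(|\ML f|)<\infty$. Thus $S^f$ is a submartingale on
$[0,1]$, and $-\pi(\ML f)=\E[S^f(1)-S^f(0)]\ge0$.
\end{proof}

\subsection{Precompactness}\label{subs:tight}

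\begin{proof}[Proof of Proposition \ref{prop:tight}]
Suppose first that $U$ is bounded, and fix $\ve>0$. By (D2) and the
compactness of $\overline U$, there are $\eta>0$ and finitely many
$g^1,\dots,g^p\in\MD$ with the following properties. Each $g^i$ takes values
in $[0,1]$ and has support of diameter at most $\ve$. For each
$x\in\overline U$, some $g^i$ equals $1$ on $B_{2\eta}(x)$. Let $g_x$ be the
first such function. Put
\[
\Gamma\doteq\max_i|\ML g^i|\in L^1(m),\qquad
e_T(R)\doteq e^{2T}m(\Gamma\ind_{\{\Gamma>R\}}).
\]
Then $e_T(0)<\infty$, and $e_T(R)\to0$ as $R\to\infty$. Take $n$ so large
that all the $g^i$ are among $f_1,\dots,f_n$.

Let $S\le S'\le nT$ be stopping times of the chain. On $\{S<\kappa\}$ we have
$X_S\in U$ and $g_{X_S}(X_S)=1$, and $\ML g_{X_S}$ vanishes on
$B_{2\eta}(X_S)$. Lemma \ref{lem:chain}(3) and optional sampling give
\begin{align}
\P(S<\kappa,\ |X_{S'}-X_S|>\ve)
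&\le\E\big[\ind_{\{S<\kappa\}}(1-g_{X_S}(X_{S'}))\big]\notag\\
&\le h\,\E\Big[\ind_{\{S<\kappa\}}\sum_{j=S+1}^{S'}
\Gamma(X_j)\ind_{\{|X_j-X_S|>\eta\}}\Big].\label{key}
\end{align}
We use this twice, each time with the bound
$\Gamma\le R+\Gamma\ind_{\{\Gamma>R\}}$ and Lemma \ref{lem:chain}(1).

\smallskip\noindent\emph{Claim 1. The largest jump of $Z^n$ on $[0,T]$ tends
to zero in probability.} Let
\[
\Sigma_n(\ve)\doteq\sum_{1\le k\le nT}\P(k\le\kappa,\ |X_k-X_{k-1}|>\ve).
\]
Summing \eqref{key} with $S=k-1$ and $S'=k$, we get
\[ \Sigma_n(\ve)\le Rh\,\Sigma_n(\eta)+e_T(R),\qquad R\ge0 . \]
The choice $R=0$ shows that $\Sigma_n(\ve)$ is bounded in $n$. Since $\ve$
was arbitrary, $\Sigma_n(\eta)$ is bounded as well. Letting $n\to\infty$ and
then $R\to\infty$ gives $\Sigma_n(\ve)\to0$.

\smallskip\noindent\emph{Claim 2. If $s_n\le T$ are stopping times of $Z^n$
and $\delta_n\downarrow0$, then $Z^n(s_n+\delta_n)-Z^n(s_n)\to0$ in
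probability.} Apply \eqref{key} with $S=\lfloor ns_n\rfloor\wedge\kappa$ and
$S'=\lfloor n(s_n+\delta_n)\rfloor\wedge\kappa$. For large $n$,
\[
\P(|Z^n(s_n+\delta_n)-Z^n(s_n)|>\ve)\le R(\delta_n+h)+e_{T+1}(R).
\]
Again let $n\to\infty$ and then $R\to\infty$.

\smallskip
Aldous's criterion \cite{Ald} states that the property in Claim 2, together
with tightness of the initial values and of the largest jumps on bounded
intervals, implies tightness. Here $Z^n(0)$ has law $\mu_0$, so the criterion
applies. The limit points are continuous by Claim 1.

Now let $U=\bG$, under the hypotheses of Theorem \ref{thm:main}(3). Let
$\kappa_l$ be the exit time of the chain from $B_l(0)$. If $g_j$ is supported
in $B_l(0)$ and $n$ is large, optional sampling gives
\[
\P(\kappa_l\le nT)\le\E\big[1-g_j(X_{\kappa_l\wedge\lfloor nT\rfloor})\big]
\le\mu_0(1-g_j)+e^{2T}m\big((\ML g_j)^-\big).
\]
By \eqref{lyap}, this is as small as we wish for large $j$. The conclusion
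follows from the case of the bounded admissible sets $\bG\cap B_l(0)$.
\end{proof}

\subsection{Convergence of the Approximating Sequence}\label{subs:conv}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Pass to a subsequence and use the Skorokhod representation. We may assume
that, almost surely, $Z^n\to Z$ locally uniformly and $\zeta_n\to\zeta$ in
$[0,\infty]$, where $Z$ has law $\P^U$. Clearly $Z(0)$ has law $\mu_0$. If
$\zeta<\infty$, then $Z(\zeta)=\lim Z^n(\zeta_n)$ lies in the closed set
$\bG\sm U$. Hence $\tau\doteq\tau_U(Z)\le\zeta$. Put
\[
I_n(\varphi,t)\doteq h\sum_{1\le k\le n(t\wedge\zeta_n)}\varphi(Z^n(kh)),
\qquad I(\varphi,t)\doteq\int_0^{t\wedge\zeta}\varphi(Z(s))\,ds .
\]
For $\varphi\in\C_b(\bG)$, we have $I_n(\varphi,t)\to I(\varphi,t)$ almost
surely and boundedly. Lemma \ref{lem:chain}(1) gives
$\E I_n(|\varphi|,t)\le e^{2t}m(|\varphi|)$ for all Borel $\varphi$. The same
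bound follows for $I$, first for continuous $\varphi$ and then, as an
inequality between finite measures, for Borel $\varphi$. Since $\C_b(\bG)$ is
dense in $L^1(m)$, we conclude that $I_n(\varphi,t)\to I(\varphi,t)$ in $L^1$
for every $\varphi\in L^1(m)$. In particular, for $f\in\MD$,
\[
f(Z^n(t))-I_n(\ML f,t)\longrightarrow f(Z(t))-I(\ML f,t)\qquad\text{in }L^1.
\]

For large $n$, the left side is a submartingale for the filtration generated
by $(Z^n(s),s\wedge\zeta_n)$, by Lemma \ref{lem:chain}(3). Test its
increments against nonnegative bounded continuous functions of finitely many
earlier values of this pair, and let $n\to\infty$. It follows that the right
side is a submartingale for the filtration generated by
$(Z(s),s\wedge\zeta)$. This extends to all $f\in\MH$, because the
approximations in (D1) converge uniformly and their images under $\ML$
converge in $L^1(m)$. Stopping at $\tau\le\zeta$ shows that
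$S^f(\cdot\wedge\tau_U)$ is a submartingale under $\P^U$.

Finally, let $0\le\varphi\in\C_b(\bG)$. On $\{t<\tau\}$ we have $t<\zeta_n$
for large $n$. If $t$ is a continuity point of $s\mapsto\mu_s(\varphi)$, then
Fatou's lemma and Lemma \ref{lem:chain}(2) give
\[
\E[\varphi(Z(t));t<\tau]\le\liminf_n\E[\varphi(Z^n(t));t<\zeta_n]
\le\lim_n\nu^n_{\lfloor nt\rfloor}(\varphi)=\mu_t(\varphi).
\]
The first and last terms are right-continuous in $t$, and a right-continuous
function has at most countably many discontinuities. So the inequality holds
for all $t$, which proves \eqref{dom}.
\end{proof}

\section{Proof of Theorem \ref{thm:geom}}\label{sec:pf2}

We begin with an elementary fact about cones.

\begin{lemma}\label{lem:cone}
Let $y\in\partial G\sm\MW$. There are $e\in\R^J$ and $\delta>0$ such that
$\lan e,v\ran\ge|v|$ for all $v\in D_\delta(y)$. Moreover $D_+(y)=D(y)$.
\end{lemma}

\begin{proof}
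Since $D(y)$ is a closed convex cone containing no line, there is $e$ with
$\lan e,v\ran\ge2|v|$ on $D(y)$. The graph of $D(\cdot)$ is closed and the
unit sphere is compact, so $\lan e,v\ran\ge|v|$ on $D(z)$ for $z$ near $y$.
This inequality is preserved by sums and limits.

If $u\notin D(y)$, choose $e'$ that is nonnegative on $D(y)$ and has
$\lan e',u\ran<0$. After adding a small multiple of $e$, we may assume that
$e'$ is positive on $D(y)\sm\{0\}$. As before, $e'$ is nonnegative on some
$D_\delta(y)$. So $u\notin D_+(y)$.
\end{proof}

\begin{proof}[Proof of part {\rm(1)}]
Every $f\in\MH$ is constant on connected subsets of $\MV$ and nondecreasing
along sliding curves. Now use Lemma \ref{lem:order}.
\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
Points of $G$ are clearly peak points of $\MH_0$. Fix $x\in\partial G$ and
$r>0$. For $0<\ve<r/2$, call $(p,q)$ an \emph{$\ve$-step} if there is
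$z\in\partial G$ with
\[ p,q\in B_\ve(z),\qquad q-p\in D(z). \]
The points $p$ and $q$ need not lie in $\bG$. Let $A_\ve$ be the set of
points that can be reached from $B_\ve(x)$ by finitely many $\ve$-steps,
possibly none. It is open, since a small translate of such a chain of steps
is again such a chain.

\smallskip\noindent\emph{Step 1. It suffices to find $\ve$ with
$A_\ve\subset B_{r/2}(x)$.} Let $g$ be the convolution of $\ind_{A_\ve}$ with
a smooth probability density supported in $B_{\ve/3}(0)$. Then $0\le g\le1$,
$g=1$ near $x$, and $g=0$ outside $B_r(x)$. Let $z\in\partial G$,
$v\in D(z)$ and $|y-z|<\ve/3$. If $|w|<\ve/3$, $t\ge0$ and $t|v|<\ve/3$, then
$(y-w,y-w+tv)$ is an $\ve$-step, so
\[ \ind_{A_\ve}(y-w+tv)\ge\ind_{A_\ve}(y-w). \]
Integrating in $w$ gives $g(y+tv)\ge g(y)$. Thus
$\lan v,\nabla g(y)\ran\ge0$, and $g\in\MH_0$.

\smallskip\noindent\emph{Step 2. A limiting continuum.} Suppose there is no
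such $\ve$, and let $\ve_k\downarrow0$. For each $k$, take a chain of
$\ve_k$-steps that starts in $B_{\ve_k}(x)$ and ends at its first point
outside $B_{r/2}(x)$. Join its consecutive points by segments to form a path
$P_k$. These paths are uniformly bounded, and $P_k$ lies within $\ve_k$ of
$\partial G$. Along a subsequence they converge in the Hausdorff metric to a
compact set $C\subset\partial G$ that contains $x$. Put
$C'=C\cap B_{r/2}(x)$.

Let $y\in C'$ and $0<\delta<r/2-|y-x|$. Choose $y_k\in P_k$ with $y_k\to y$.
Follow $P_k$ forward from $y_k$ until it first reaches
$\partial B_\delta(y)$, and call this subpath $P_k^{y,\delta}$. For large
$k$, the directions of all its segments lie in $D_{2\delta}(y)$. Along a
further subsequence, the subpaths converge to a compact connected set
$C^{y,\delta}\subset C\cap\overline{B_\delta(y)}$. This set contains $y$ and
a point $y^\delta$ with
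\begin{equation}\label{ydelta}
|y^\delta-y|=\delta,\qquad y^\delta-y\in D_{2\delta}(y).
\end{equation}

\smallskip\noindent\emph{Step 3. We have $C'\subset\MW$.} Suppose
$y\in C'\sm\MW$. By Lemma \ref{lem:cone}, we can take $\delta$ so small that
$B_{2\delta}(y)$ misses $\MW$ and $\lan e,v\ran\ge|v|$ on $D_{2\delta}(y)$.
Then $P_k^{y,\delta}$ has length at most $2\delta|e|$. Parametrize these
paths on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, a
subsequence $\xi_k$ converges uniformly to a nonconstant Lipschitz curve
$\xi$ in $\partial G\sm\MW$.

Let $\xi$ be differentiable at $t\in(0,1)$, and let $\eta>0$. For small $u>0$
and large $k$, we have $\xi_k(t+u)-\xi_k(t)\in D_\eta(\xi(t))$. Hence
$\xi'(t)\in D_\eta(\xi(t))$. Since $\eta$ is arbitrary, Lemma \ref{lem:cone}
gives $\xi'(t)\in d(\xi(t))$. So $\xi$ is a sliding curve in
$\partial G\sm\MW$, contrary to the hypothesis.

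\smallskip\noindent\emph{Step 4. Conclusion.} The nonempty locally compact
space $C'$ is now covered by countably many impassable sets. By Baire's
theorem, one of them, say $F$, contains a neighborhood in $C'$ of some point
$y\in C'$. For all small $\delta$ we then have $C^{y,\delta}\subset F$, so
$F$ is not totally disconnected. By \eqref{ydelta}, any limit point of
$(y^\delta-y)/\delta$ as $\delta\downarrow0$ belongs to
$\Tan(F,y)\cap D_+(y)$. This contradicts the impassability of $F$.
\end{proof}

\begin{proof}[Proof of part {\rm(3)} and of the last assertion]
Let the data be polyhedral. If $x$ and $v$ violate \eqref{NS}, then a short
segment from $x$ in the direction $v$ is a sliding curve. Conversely, let
$\xi$ be a sliding curve, and choose $t\in(0,1)$ with
$0\ne\xi'(t)\in d(\xi(t))$. For $i\in\MI(\xi(t))$, the function
$\lan n^i,\xi(\cdot)\ran$ is minimal at $t$. So $\lan n^i,\xi'(t)\ran=0$, and
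\eqref{NS} fails.

In part (3), necessity follows from part (1). For sufficiency we verify the
covering hypothesis of part (2). The set $\MV$ is impassable, which settles
the case $\MW=\MV$. In the polyhedral case, $d(z)\subset d(x)$ for $z$ near
$x$, so $D_+(x)=d(x)$ for $x\notin\MV$. For $I\subset\MI$, the set
$\{x\in\partial G\sm\MV:\MI(x)=I\}$ is a countable union of compact sets.
Their tangent vectors are orthogonal to $n^i$ for all $i\in I$, so they are
impassable by \eqref{NS}. Together with $\MV$, these sets cover $\partial G$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:pf3}

For bounded Borel $\varphi$, let
$R_\lambda\varphi(z)\doteq\E^{\Q_z}\int_0^\infty
e^{-\lambda t}\varphi(\omega(t))\,dt$. A finite signed measure $\vartheta$
satisfies
\begin{equation}\label{inj}
\vartheta(R_1\varphi)=0\text{ for all bounded Borel }\varphi
\quad\Longrightarrow\quad\vartheta=0 .
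\end{equation}
Indeed, the resolvent identity gives $\vartheta(R_\lambda\varphi)=0$ for all
$\lambda>0$. For $\varphi\in\C_b(\bG)$, we have
$\lambda R_\lambda\varphi\to\varphi$ boundedly and pointwise as
$\lambda\to\infty$.

\smallskip\noindent\emph{A process with one jump.} The relation $\preceq$ is
closed. So $\{(x,y):x\preceq y,\ x\ne y\}$ is a countable union of compact
sets, each of which has two disjoint coordinate projections. By Lemma
\ref{lem:order}, the first projections cover $\MN$. One of them, say $K$, is
therefore hit by some time $T<\infty$ with positive probability, under
$\Q_\nu$ in part (1) and under $\Q_\pi$ in part (2). Choosing the
lexicographically smallest partner of each point gives a Borel map
$j:K\to\bG\sm K$ with $x\preceq j(x)$.

Let $\tau=\inf\{t\ge0:\omega(t)\in K\}$. Define a right-continuous process
$\widetilde Z$ as follows. If $\tau>T$, it equals $\omega$. If $\tau\le T$,
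it equals $\omega$ before $\tau$, and at time $\tau$ it restarts with law
$\Q_{j(\omega(\tau))}$. Let $\mu^\alpha_t$ be the law of $\widetilde Z(t)$
when $\omega$ has law $\Q_\alpha$. The jump does not decrease any $f\in\MH$.
Optional sampling before and after the jump therefore shows that
\begin{equation}\label{mono}
t\longmapsto\mu^\alpha_t(f)-\int_0^t\mu^\alpha_s(\ML f)\,ds
\quad\text{is nondecreasing and at least }\alpha(f).
\end{equation}
The process $\widetilde Z$ spends no time in $\MV$. It spends none on
$\partial G$ if this is true under every $\Q_z$.

\smallskip\noindent\emph{Part {\rm(1)}.} Since $\nu(K)=0$, we have $\tau>0$
almost surely, and so $\mu^\nu_0=\nu$. By \eqref{mono}, $(\mu^\nu_t)$ solves
the forward inequality. The strong Markov property gives
\[
\int_0^\infty e^{-t}\mu^\nu_t(\varphi)\,dt-\nu(R_1\varphi)
=\vartheta(R_1\varphi),
\]
where $\vartheta=\E^{\Q_\nu}[e^{-\tau}(\delta_{j(\omega(\tau))}
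-\delta_{\omega(\tau)});\tau\le T]$. Since $\vartheta(K)<0$, \eqref{inj}
shows that the left side is nonzero for some $\varphi$. So $(\mu^\nu_t)$ is
not the family of marginals of $\Q_\nu$.

\smallskip\noindent\emph{Part {\rm(2)}.} Put $T'=T+t_0$. No jump occurs after
time $T$, so the kernel $z\mapsto\mu^{\delta_z}_{T'}$ is bounded below by
$\beta$. By Doeblin's theorem there is a probability measure $\alpha$ with
$\mu^\alpha_{T'}=\alpha$. Moreover $\Q_\alpha(\tau\le T)>0$. Otherwise
$\alpha$ would be invariant for the kernel $\Q_z(\omega(T')\in\cdot)$, whose
only invariant law is $\pi$, and this contradicts $\Q_\pi(\tau\le T)>0$. Set
\[ \pi'\doteq\frac1{T'}\int_0^{T'}\mu^\alpha_t\,dt . \]
This measure satisfies \eqref{ineq}, by \eqref{mono} with $t=T'$, and it has
the asserted null sets.

Let $u=R_1\varphi$. Dynkin's formula, applied before and after the jump,
gives
\[ 0=\mu^\alpha_{T'}(u)-\alpha(u)=T'\pi'(u-\varphi)+\vartheta'(u), \]
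where $\vartheta'=\E^{\Q_\alpha}[\delta_{j(\omega(\tau))}
-\delta_{\omega(\tau)};\tau\le T]$. If $\pi'$ were stationary, we would have
$\pi'(u-\varphi)=0$ for every $\varphi$, and \eqref{inj} would give
$\vartheta'=0$. But $\vartheta'(K)<0$. Hence $\pi'\ne\pi$. \qed

\appendix

\section{Weak Solutions in Polyhedral Domains}

Results of the following kind are proved in \cite{SV71} for smooth domains
and in \cite{KR17} under a completely-$\mathcal S$ condition.

\begin{prop}\label{prop:equiv}
Let $(G,d(\cdot))$ be polyhedral and satisfy \eqref{NS}, and define $\MH_0$
with $\MV=\emptyset$. A probability measure on $\Omega$ is the law of a weak
solution of the SDER if and only if it satisfies Definition \ref{def:smp}
with $(\MH_0,\partial G)$ in place of $(\MH,\MV)$.
\end{prop}

\begin{proof}
Let $Z=X+Y$ be a weak solution, and let $f\in\MH_0$, with $\ve$ as in
\eqref{H0}. Take partitions $(t_i)$ of $[s,t]$ with mesh tending to zero, and
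write $\Delta_iX=X(t_{i+1})-X(t_i)$. Almost surely, once the mesh is small,
each point of the segment from $Z(t_i)+\Delta_iX$ to $Z(t_{i+1})$ is within
$\ve$ of $Z(u)$ for all $u\in[t_i,t_{i+1}]$. By \eqref{H0} and \eqref{ESP},
$f$ is nondecreasing along this segment. Hence
\[
f(Z(t))-f(Z(s))\ge\sum_i\big[f(Z(t_i)+\Delta_iX)-f(Z(t_i))\big].
\]
By Taylor's formula, the sum converges in probability to
\[ \int_s^t\ML f(Z)\,du+\int_s^t\lan\nabla f(Z),\sigma(Z)\,dB\ran . \]
So $S^f$ is a local submartingale. The other two conditions are part of the
definition of a weak solution.

Conversely, let $Z$ be the coordinate process under a solution, with the
usual augmentation of the filtration. For $f\in\MH_0$, write
$S^f=S^f(0)+M^f+K^f$, where $M^f$ is a continuous local martingale and $K^f$
is continuous and nondecreasing.

\smallskip\noindent\emph{Step 1. The driving martingale.} If
$f\in\C^2_c(G)$, then $\pm f\in\MH_0$, so $K^f=0$. Applying this to products
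gives $d\lan M^f,M^g\ran=\lan\nabla f,a\nabla g\ran(Z)\,dt$ for
$f,g\in\C^2_c(G)$. Take a locally finite partition of unity
$\{\chi_j\}\subset\C_c^\infty(G)$ on $G$. Take maps $F_j$, with components in
$\C_c^2(G)$, that equal the identity near the support of $\chi_j$. Put
\[ M\doteq\sum_j\int_0^\cdot\chi_j(Z)\,dM^{F_j}. \]
The sum over a finite set $A$ of indices has bracket
$\int(\sum_{j\in A}\chi_j(Z))^2a(Z)\,dt$. So the series converges, locally
uniformly in probability, to a continuous local martingale. Since $Z$ spends
no time on $\partial G$, the bracket of $M$ is $\int a(Z)\,dt$. A computation
of brackets also gives $\chi_j(Z)\,dM=\chi_j(Z)\,dM^{F_j}$. By the martingale
representation theorem, $M=\int\sigma(Z)\,dB$ for a Brownian motion $B$ on an
extension of the space. Set
\[ Y\doteq Z-Z(0)-\int_0^\cdot b(Z)\,ds-M . \]

\smallskip\noindent\emph{Step 2. For $f\in\MH_0$, we have
$dM^f=\lan\nabla f(Z),dM\ran$.} For $\lambda>0$, the function
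$-e^{-\lambda f}$ is in $\MH_0$. It\^o's formula then gives
\[
dK^f-\tfrac\lambda2\big(d\lan M^f\ran-\lan\nabla f,a\nabla f\ran(Z)\,dt\big)
\ge0 .
\]
Letting $\lambda\to\infty$ shows that $\lan M^f\ran$ is absolutely
continuous. Hence $\ind_{\partial G}(Z)\,dM^f=0$. On the other hand,
$f(Z)=f(F_j(Z))$ while $Z$ is near the support of $\chi_j$. By It\^o's
formula, $\chi_j(Z)\,dM^f=\chi_j(Z)\lan\nabla f(Z),dM\ran$. Summing over $j$
proves the assertion.

\smallskip\noindent\emph{Step 3. The process $Y$ satisfies \eqref{ESP}.} Fix
$x\in\bG$ and a unit vector $v$ in the dual cone of $d(x)$. Choose $r\le1$
such that $d(z)\subset d(x)$ for $z\in\bG\cap B_{2r}(x)$. By Theorem
\ref{thm:geom}, there is $g\in\MH_0$ that equals $1$ near $x$ and vanishes
outside $B_r(x)$. Let $\psi$ be smooth and nondecreasing, constant on
$(-\infty,-1]$, and equal to the identity near $0$. Define
\[ f(y)=\psi\big(\lan v,y-x\ran+3(g(y)-1)\big),\qquad y\in B_{2r}(x). \]
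This function equals $\psi(-1)$ on $B_{2r}(x)\sm B_r(x)$, and we extend it by
that constant. On $B_r(x)$ its gradient is a nonnegative multiple of
$v+3\nabla g$, so $f\in\MH_0$. Near $x$ we have $f(y)=\lan v,y-x\ran$. By
Step 2, $d\lan v,Y\ran=dK^f\ge0$ while $Z$ stays near $x$.

The dual cone of $d(x)$ is finitely generated. So $x$ has a neighborhood
$O_x$ such that, almost surely, $Y(t)-Y(s)\in d(x)$ whenever
$Z([s,t])\subset O_x$. The map $d(\cdot)$ takes finitely many values, and
each of its level sets is covered by countably many sets $O_x$ with $x$ in
that level set. Consequently, almost surely, every time $u$ has a
neighborhood on which the forward increments of $Y$ lie in $d(Z(u))$. Cover
$[s,t]$ by finitely many such neighborhoods, with $u\in[s,t]$, and add the
increments over a sufficiently fine partition. This gives \eqref{ESP}.
\end{proof}

\end{document}
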